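\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Lawson--Osserman constructions do not exist in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The singular minimal graphs of Lawson and Osserman are real multiples of harmonic morphisms, their links are homogeneous, and the first of them is equivariant under the Hopf action on $\R^4$. We show that each of these three features forces a graphical minimal cone of codimension two to be a plane. The first two results hold in every dimension. Regularity and Bernstein theorems follow, with no restriction on the size of the Lipschitz constant. In the opposite direction, we give a non-affine entire minimal graph of linear growth in $\R^5$, of dimension three and codimension two. Whether every Lipschitz minimal graph of codimension two is smooth is not decided here.
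\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a domain. By a \textbf{solution} we mean a locally Lipschitz map $u:\Omega\to\R^m$ whose graph is stationary in the sense of \cite{al}. For $u\in C^2$ this is the minimal surface system
\begin{equation}\label{MSS}
g^{ij}(Du)\,u_{ij}=0,\qquad (g^{ij})=(I+Du^TDu)^{-1}.
\end{equation}
Whether solutions are smooth depends on $n$ and $m$.
\begin{itemize}
\item For $m=1$ they are analytic, and entire solutions with bounded gradient are affine, by De Giorgi \cite{dg} and Moser \cite{mos}.
\item The same holds for $n\le3$ and any $m$, by Barbosa \cite{ba} and Fischer-Colbrie \cite{fc}.
\item For $n\ge4$ and $m\ge3$ both statements fail. Lawson and Osserman \cite{lo} found the singular solution
\begin{equation}\label{LO}
u(z_1,z_2)=\frac{\sqrt5}{2|z|}\big(2z_1\bar z_2,\ |z_1|^2-|z_2|^2\big),
\end{equation}
and Ding and Yuan \cite{dy} found a smooth entire solution asymptotic to it.
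\end{itemize}
Many more singular cones are now known. Xu, Yang and Zhang \cite{xyz} built them from Hopf fibrations and used them to produce boundary data with infinitely many solutions. Bhattacharya, Orriols and Skorobogatova \cite{bos} found a special Lagrangian one over $\R^5$, with a link of cohomogeneity one. All these cones have $m\ge3$. By blowing up and blowing down, the remaining case comes down to one question.

\medskip
\emph{Is every Lipschitz solution $u:\R^n\to\R^2$ that is homogeneous of degree one linear?}
\medskip

The answer is yes under bounds on the slope or on the $2$-dilation \cite{wa,jxy}. A general positive answer was announced in \cite{aj}, by an argument with the Gauss map. We know of no confirmation of it and do not use it. Note that the graphs of the maps $z\mapsto e^{i\theta}z$ form a closed geodesic in the Grassmannian, so a slope bound and the harmonicity of the Gauss map do not suffice by themselves.

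We do not answer the question in general. We answer it, for all Lipschitz constants, in the classes in which the examples above were found. Identify $\R^2$ with $\C$.

\begin{defi}
A function $P:\Omega\to\C$ is a \textbf{harmonic morphism} if $\Delta P=0$ and $\sum_i(\partial_iP)^2=0$. A map $u:\Omega\to\C$ \textbf{has the phase of $P$} if $P\not\equiv0$ and $\im(u\bar P)\equiv0$.
\end{defi}

Holomorphic functions are harmonic morphisms; see \cite{bw} for the general theory. The three cones of \cite{lo} are real multiples of the Hopf polynomials, which are harmonic morphisms to $\R^3$, $\R^5$ and $\R^9$. So the definition is the exact analogue of their construction for $m=2$. Our results are the following.

\begin{enumerate}
\item[(A)] In every dimension, a solution $u:\Omega\to\C$ with the phase of a harmonic morphism is analytic. If it is entire with bounded gradient and the morphism is a polynomial, it is affine (Theorem \ref{reg}). No symmetry is assumed.
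\item[(B)] In every dimension, an equivariant graphical minimal cone of codimension two with a smooth link of cohomogeneity at most one is a plane (Theorem \ref{cohom}).
\item[(C)] A solution on a ball about $0\in\C^2$ with $u(e^{i\theta}z)=e^{ik\theta}u(z)$, $k\ne0$, is analytic. If it is entire with bounded gradient, it is linear (Theorem \ref{hopf} and Corollary \ref{hopfreg}).
\item[(D)] For each $n\ge3$ there is a non-affine analytic solution $u:\R^n\to\C$ with $|u(x)|\le C(1+|x|)$ (Theorem \ref{lin}).
\end{enumerate}

The codimension is sharp in (A)--(C). For (C), observe that under $(z_1,z_2)\mapsto(e^{i\theta}z_1,e^{-i\theta}z_2)$ the first component of \eqref{LO} rotates with $k=2$ and the second is fixed. The cones in (C) have links of cohomogeneity two, so they are governed by a system of partial differential equations rather than by an ordinary one.

Statement (D) shows that the gradient bound in the question cannot be relaxed to linear growth. It also completes the list of pairs $(n,m)$ for which entire solutions of linear growth must be affine. This holds for $m=1$ by Bombieri, De Giorgi and Miranda \cite{bdm}. It holds for $n=2$ because entire solutions become harmonic after a linear change of variables \cite[Theorem 5.1]{os}. By (D) it fails in all other cases with $n\ge2$. Interior estimates were already known to fail for $(n,m)=(3,2)$; see \cite{ms}.

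The proof of (A) slides a family of cones against the solution. Comparison arguments for the system go back to \cite{sa,di}. The new point is the choice of the family, for which the operator in \eqref{MSS} has a closed form with a sign (Lemma \ref{barrier}). The proof of (C) uses the potential of the conserved current that comes from rotating the target. Such conjugate functions are classical. Here the potential minus $|w|^2/2$, where $w$ is the target coordinate on the link, turns out to obey a minimum principle.

\section{Solutions with the phase of a harmonic morphism}

\subsection{Preliminaries}
We use the following known facts; see \cite{di} for a unified account.
\begin{enumerate}
\item[(F1)] If $u$ is a solution, the rescalings $\varepsilon^{-1}(u(x_0+\varepsilon x)-u(x_0))$ converge locally uniformly, along a sequence $\varepsilon\to0$, to a Lipschitz solution that is homogeneous of degree one. We call it a \emph{tangent map} at $x_0$. If $u$ is entire with bounded gradient, the same holds as $\varepsilon\to\infty$.
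\item[(F2)] If a tangent map at $x_0$ is linear, then $u$ is analytic near $x_0$ \cite{al,mor}. If a tangent map at infinity is linear, then $u$ is affine.
\item[(F3)] Solutions with values in a line are analytic \cite{dg}. The singular set of any solution has Hausdorff dimension at most $n-4$ \cite{di}.
\end{enumerate}
The \emph{leading term} of an analytic function at a point is the first nonzero homogeneous polynomial in its Taylor series there. The leading term of a harmonic morphism is again a harmonic morphism. So is the top-degree part of a polynomial one. The values of a nonconstant harmonic morphism do not lie in a line.

\begin{lem}\label{divide}
If $u$ is real analytic and has the phase of $P$, then $u=\varrho P$ with $\varrho$ real valued and real analytic.
\end{lem}

The proof is in \S\ref{App1}.

\subsection{A family of barriers}
Let $P$ be a harmonic morphism on $\R^n$ that is a homogeneous polynomial of degree $d\ge1$. For $T\ge0$ put
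\begin{equation}\label{kappa}
\kappa(T)=\sqrt{\frac{1+d^2T^2}{1+T^2}},\qquad
\xi(T)=T\exp\int_0^T\frac{\kappa(\sigma)-1}{\sigma}\,d\sigma .
\end{equation}
Then $1\le\kappa\le d$, and $\kappa<d$ if $d\ge2$. The function $\xi$ is an increasing diffeomorphism of $[0,\infty)$. Its inverse has the form $T(\xi)=\xi\,b(\xi^2)$ with $b$ positive and analytic, and $\xi T'=T/\kappa$. For $t>0$ define
\begin{equation}\label{Ut}
U_t=|x|\;T\Big(\frac{t|P|}{|x|^d}\Big)\frac{P}{|P|}
=t\,|x|^{1-d}\,b\Big(\frac{t^2|P|^2}{|x|^{2d}}\Big)P .
\end{equation}
This map is homogeneous of degree one and analytic on $\R^n\setminus\{0\}$.

\begin{lem}\label{barrier}
With $U=U_t$ and $\kappa=\kappa(|U|/|x|)$,
\[
g^{ij}(DU)\,U_{ij}=-\frac{(d-\kappa)\big((n-1)\kappa+d\big)}{\kappa^2|x|^2}\,U .
\]
\end{lem}

The computation is in \S\ref{App2}. The second derivatives of $P$ drop out, which is why no symmetry is needed below.

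\subsection{Rigidity of cones}

\begin{pro}\label{smoothcone}
Let $u:\R^n\to\C$ be a solution that is homogeneous of degree one, smooth away from $0$, and has the phase of a homogeneous polynomial harmonic morphism $P$. Then $u$ is linear.
\end{pro}

\begin{proof}
If $P$ is constant, use (F3). Let $d=\deg P\ge1$. By Lemma \ref{divide}, $u=\varrho P$ on $\R^n\setminus\{0\}$. We may assume $u\not\equiv0$ and, after changing the sign of $u$, that $\varrho$ is positive somewhere.

Write $U_t=\varrho_tP$. On the unit sphere $\varrho_t$ increases with $t$. It tends to $0$ uniformly as $t\to0$, and to $\infty$ at every point as $t\to\infty$. By compactness there is a least $t>0$ with $\varrho\le\varrho_t$, and equality holds at some $x_0\ne0$. Put
\[
U=U_t,\qquad \sigma=\varrho-\varrho_t\le0,\qquad v=u-U=\sigma P .
\]
We claim that $v$ vanishes near $x_0$. Suppose not. Let $\sigma_0$ and $P_0$ be the leading terms of $\sigma$ and $P$ at $x_0$, of degrees $l$ and $j$. Then $l\ge2$ and $\sigma_0\le0$. In particular $Du(x_0)=DU(x_0)$. Let $L_0=g^{ij}(DU(x_0))\partial_i\partial_j$.

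We have $L_0P_0=0$. This is trivial if $j\le1$. If $j\ge2$, then $DU(x_0)=0$ and $L_0=\Delta$.

By \eqref{MSS} and Lemma \ref{barrier},
\[
g^{ij}(Du)\,v_{ij}=cU+O(|Dv|),
\]
where $c>0$ if $d\ge2$ and $c\equiv0$ if $d=1$. The left side is $L_0(\sigma_0P_0)+O(|x-x_0|^{l+j-1})$, and $|Dv|=O(|x-x_0|^{l+j-1})$. If $d\ge2$, the leading term of $cU$ is a positive multiple of $P_0$, which forces $l=2$. So in both cases
\[
L_0(\sigma_0P_0)=c_0P_0\qquad\text{for some }c_0\ge0 .
\]
Make a linear change of variables that turns $L_0$ into $\Delta$, and apply Green's formula on the unit ball $B$. By homogeneity,
\[
0\le c_0\int_B|P_0|^2=\int_B\bar P_0\,\Delta(\sigma_0P_0)=l\int_{\partial B}\sigma_0|P_0|^2<0 .
\]
This contradiction proves the claim.

So $U$ solves \eqref{MSS} near $x_0$, and Lemma \ref{barrier} gives $d=1$. Then $U=tP$ is linear, and $u=U$ by analyticity.
\end{proof}

\begin{pro}\label{cone}
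Proposition \ref{smoothcone} holds for Lipschitz solutions, without the smoothness assumption.
\end{pro}

\begin{proof}
We use induction on $n$. For $n=1$, $P$ is constant and (F3) applies.

Let $x_0\neq0$. Let $u_1$ be a tangent map at $x_0$ and $P_1$ the leading term of $P$ at $x_0$. If $P(x_0)\ne0$, then $u$ divided by the phase $P/|P|$ is real near $x_0$. Hence $u_1$ has the form
\[
u_1(x)=\big(v_1(x)+i\,\ell(x)\big)\,P(x_0)/|P(x_0)|,
\]
where $v_1$ is real and $\ell$ is a real linear function. Rotate the target so that $P(x_0)>0$. The graph of $u_1$ then lies in the hyperplane $\{\im w=\ell(x)\}$. In orthonormal coordinates of this hyperplane it is a Lipschitz minimal graph of codimension one. So $u_1$ is analytic by (F3), and hence linear.

Now let $P(x_0)=0$, so that $\deg P_1\ge1$. Dividing the identity $\im(u\bar P)=0$ by $\varepsilon^{\deg P_1}$ after rescaling gives $\im(u(x_0)\bar P_1)\equiv0$. Since the values of $P_1$ do not lie in a line, $u(x_0)=0$. Dividing by $\varepsilon^{1+\deg P_1}$ instead now shows that $u_1$ has the phase of $P_1$. The homogeneity of $u$ and of $P$ gives
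\[
u_1(x+sx_0)=u_1(x)+s\,u(x_0)=u_1(x),\qquad P_1(x+sx_0)=P_1(x).
\]
Thus $u_1$ and $P_1$ descend to $x_0^\perp$, and $u_1$ is linear by the induction hypothesis.

By (F2), $u$ is analytic away from $0$, and Proposition \ref{smoothcone} applies.
\end{proof}

\begin{thm}\label{reg}
Let $u:\Omega\to\C$ be a solution with the phase of a harmonic morphism $P$. Then $u$ is analytic. If $\Omega=\R^n$, $Du$ is bounded and $P$ is a polynomial, then $u$ is affine.
\end{thm}

\begin{proof}
Let $u_1$ be a tangent map at $x_0\in\Omega$. If $P(x_0)\neq0$, then $u_1$ is linear by the first argument in the proof of Proposition \ref{cone}. If $P(x_0)=0$, the second argument there shows that $u(x_0)=0$ and that $u_1$ has the phase of the leading term of $P$. Neither argument used homogeneity up to this point. So $u_1$ is linear by Proposition \ref{cone}, and (F2) gives analyticity.

A tangent map at infinity has the phase of the top-degree part of $P$. It is therefore linear too, and (F2) completes the proof.
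\end{proof}

\subsection{Links of cohomogeneity one}

\begin{thm}\label{cohom}
Let a compact connected Lie group $G$ act orthogonally on $\R^n$, $n\ge3$, with an orbit of codimension at most one in $S^{n-1}$. Let $\chi:G\to S^1$ be a character. Suppose $u:\R^n\to\C$ is a solution that is homogeneous of degree one, smooth away from $0$, and satisfies $u(\gamma x)=\chi(\gamma)u(x)$. Then $u$ is linear.
\end{thm}

\begin{proof}
Assume $u\not\equiv0$. On a compact homogeneous space, an invariant exact $1$-form vanishes. If $G$ is transitive on $S^{n-1}$, this applies to $d\arg u$. Then $u$ has values in a line and (F3) applies.

Otherwise let $c(t)$ be a unit speed normal geodesic joining the two singular orbits. The character $\chi$ is trivial on the principal isotropy group, since $u$ is nonzero on a dense set. So $e^{i\varphi(\gamma c(t))}=\chi(\gamma)$ is well defined on the principal orbits, and $u=|x|\,U(t)e^{i\varphi}$.

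\textbf{Step 1.} \emph{$U$ has constant phase.} The link of the graph is a closed minimal submanifold of $S^{n+1}\subset\R^n\times\C$, and $Y=(0,iw)$ is a Killing field. Hence the tangential part $Y^T$ is divergence free on the link. Each principal orbit bounds a region, so the flux of $Y^T$ through it is zero. By invariance, $Y^T(t)=0$ at every point, where $t$ is extended to be homogeneous of degree zero.

The $\R^n$-component of $Y^T$ is $Du^T(I+Du\,Du^T)^{-1}(iu)$. Where $U\ne0$ write $U=\rho e^{i\psi}$, take $|x|=1$, and use the frame $(u,iu)/|u|$ of $\C$. Then $Du$ maps $x$, $\partial_t$ and the unit vector along $\nabla\varphi$ to
\[
(\rho,0),\qquad(\rho',\rho\psi'),\qquad(0,\rho|\nabla\varphi|),
\]
and it vanishes on their orthogonal complement. Therefore
\[
Y^T(t)=\frac{\rho^2(1+\rho^2)\,\psi'}{\det(I+Du\,Du^T)} .
\]
So $\psi'=0$. By analyticity, $U$ is a constant multiple of a real function.

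\textbf{Step 2.} \emph{$e^{i\varphi}$ is the phase of a harmonic morphism.} If $\chi$ is trivial, we take a constant morphism. Otherwise $d\varphi$ is a nonzero invariant closed form on a principal orbit $M$, so $b_1(M)>0$.

By \cite{hl,tt}, $G$ is a subgroup, with the same orbits, of the isotropy group of a symmetric space of rank two. In that list $b_1(M)>0$ occurs only in two cases:
\begin{itemize}
\item $SO(2)\times SO(n-2)$ acting on $\C\times\R^{n-2}$. Here $H^1(M;\mathbb Z)$ is generated by $\arg z_1$, together with $\arg z_2$ when $n=4$.
\item $SO(2)\times SO(l)$ acting on $\C^l$, $l\ge3$. Here $H^1(M;\mathbb Z)$ is generated by $\arg(z\cdot z)$.
\end{itemize}
Hence $e^{i\varphi}$ is homotopic on $M$ to $P/|P|$, where $P$ is $z_1^k$, $z_1^{k_1}z_2^{k_2}$ or $(z\cdot z)^k$, up to conjugating variables. The form $d\varphi-d\arg P$ is invariant and exact on $M$, so it vanishes there. Both phases are constant along normal geodesics. Thus $u$ has the phase of a constant multiple of $P$, and Proposition \ref{smoothcone} applies.
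\end{proof}

\section{Hopf equivariant solutions over $\R^4$}

\subsection{A conjugate function}
Let $u:\C^2\to\C$ be a solution that is homogeneous of degree one and smooth away from $0$, with
\begin{equation}\label{equi}
u(e^{i\theta}z)=e^{ik\theta}u(z),\qquad k\ge1 .
\end{equation}
Its link $\Sigma\subset S^5\subset\C^2\times\C$ is a closed minimal $3$-manifold. On $\Sigma$ put
\[
c=|z|>0,\qquad s=|w|,\qquad K=(iz,ikw),\qquad\kappa=|K|=\sqrt{c^2+k^2s^2}.
\]
The field $K$ is tangent to $\Sigma$ and generates a free circle action. The projection $(z,w)\mapsto[z]$ identifies the quotient $S$ with $\mathbb{CP}^1$. We give $S$ the quotient metric and the orientation of $\mathbb{CP}^1$. We write $\vol$ for its area form and $*$ for its Hodge star, so that $\alpha\wedge*\alpha=|\alpha|^2\vol$. For an invariant vector field $Z$ orthogonal to $K$ we have $\kappa\dv_\Sigma Z=\dv_S(\kappa Z)$.

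The $1$-form
\[
a=c^2\im(\bar w\,dw)-ks^2\im(\bar z\cdot dz)
\]
is invariant and annihilates $K$, so it descends to $S$. The Killing field $Y=(0,iw)$ satisfies
\[
Y^\flat=\frac{ks^2}{\kappa^2}K^\flat+\frac{a}{\kappa^2}.
\]
Both $Y^T$ and $ks^2\kappa^{-2}K$ are divergence free on $\Sigma$. Hence $d(*a/\kappa)=0$ on $S$. Since $S$ is a sphere, there is a smooth function $\Psi$ with $d\Psi=-*a/\kappa$. Define
\[
\Theta=\Psi-\tfrac12s^2 .
\]

Where $w\ne0$, write $s=\sin\beta$ and introduce the $1$-forms
\[
\nu=d\beta,\qquad\mu=\frac{a}{\kappa sc},\qquad V=\nu+*\mu .
\]
Then $d\Theta=-sc\,V$. The metric of $S$ is $c^2g_0+\nu^2+\mu^2$, where $g_0$ is the Fubini--Study metric of curvature $4$, with area form $\omega_0$. In particular $|\nu|,|\mu|\le1$. Define $E$ by $c^2\omega_0=E\,\vol$. The graph property enters through the fact that $E$ is bounded below by a positive constant.

\begin{lem}\label{Theta}
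There is a constant $C$, depending on $u$, such that on $\{w\neq0\}$
\[
\Big|\dv_S(\kappa\nabla\Theta)+\kappa|V|^2+s^2E\,\frac{(k-\kappa)(3\kappa+k)}{\kappa}\Big|\le Cs^2|V| .
\]
\end{lem}

The computation is in \S\ref{App3}.

\subsection{Rigidity and regularity}

\begin{thm}\label{hopf}
Under the assumptions above, $u$ is linear.
\end{thm}

\begin{proof}
Assume $u\not\equiv0$. By analyticity, $\{w\ne0\}$ is dense in $S$. We have $\kappa\le k$, and $s^2|V|\le C|\nabla\Theta|$ because $c$ is bounded below. Lemma \ref{Theta} and continuity give
\[
\dv_S(\kappa\nabla\Theta)\le C|\nabla\Theta|\quad\text{on }S.
\]
By the strong minimum principle $\Theta$ is constant, so $V=0$. Lemma \ref{Theta} now gives $\kappa=k$ on $\{w\ne0\}$. Since $c>0$, this forces $k=1$.

The equation $V=0$ means $\mu=*\nu$. So $\nu^2+\mu^2$ is a multiple of the metric of $S$, which is therefore conformal to $g_0$. With $k=\kappa=1$ the equation becomes
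\[
d\arg w-\frac{\im(\bar z\cdot dz)}{|z|^2}=*\,d\log\frac{|w|}{|z|}.
\]
In the coordinate $\zeta=z_2/z_1$ this reads $d\arg(w/z_1)=*\,d\log|w/z_1|$. So $u/z_1$ is a holomorphic function of $\zeta$, first where it is nonzero and then everywhere by continuity. Thus $u$ is holomorphic and homogeneous of degree one, hence linear.
\end{proof}

\begin{cor}\label{hopfreg}
Let $u$ be a solution on a ball about $0\in\C^2$, with values in $\C$, such that $u(e^{i\theta}z)=e^{ik\theta}u(z)$ for some integer $k\ne0$. Then $u$ is analytic. If $u$ is entire with bounded gradient, it is linear.
\end{cor}

\begin{proof}
Replacing $u$ by $\bar u$ if necessary, assume $k\ge1$. Note that $u(0)=0$. The singular set is invariant, and it has dimension zero by (F3), so it is contained in $\{0\}$. Tangent maps at $0$ and at infinity satisfy \eqref{equi}, and for the same reason they are smooth away from $0$. They are linear by Theorem \ref{hopf}, and (F2) applies.
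\end{proof}

\textbf{Remark.} Suppose there were a non-flat graphical minimal cone over $\R^4$ in codimension two, with smooth link. A compact connected subgroup of $SO(4)$ of dimension at least two has an orbit of codimension at most one in $S^3$. So by Theorem \ref{cohom}, the symmetry group of the cone in $SO(4)\times SO(2)$ would have dimension at most one. Theorem \ref{hopf} excludes Hopf actions that rotate the target. The case $k=0$ and circle actions with unequal weights are not covered.

\section{Entire minimal graphs of linear growth}

\begin{thm}\label{lin}
For every $n\ge3$ there is a non-affine analytic solution $u:\R^n\to\C$ with $|u(x)|\le C(1+|x|)$.
\end{thm}

\begin{proof}
Write $x=(x',x_n)$ and $s=|x'|$, and put $u=\rho(s)e^{ix_n}$. The matrix $I+Du^TDu$ has eigenvalue $1+\rho'^2$ in the direction $\partial_s$, eigenvalue $1+\rho^2$ in the direction $\partial_n$, and eigenvalue $1$ otherwise. So \eqref{MSS} becomes
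\begin{equation}\label{ODE}
\frac{\rho''}{1+\rho'^2}+\frac{(n-2)\rho'}{s}=\frac{\rho}{1+\rho^2}.
\end{equation}
Put $v=\sqrt{1+\rho'^2}$ and $W=\sqrt{1+\rho^2}$. Then \eqref{ODE} is equivalent to $(s^{n-2}\rho'/v)'=s^{n-2}\rho/(vW^2)$. The contraction principle, applied to the integrated form, gives a $C^2$ solution near $s=0$ with $\rho(0)=1$ and $\rho'(0)=0$. The resulting $u$ is $C^2$, hence analytic.

By \eqref{ODE}, $\rho''>0$ wherever $\rho'=0$ and $\rho>0$, and $\rho''\le0$ wherever $\rho'\ge s/2>0$. Also $\rho''(0)=1/(2n-2)$. Hence $0<\rho'<s/2$ for $s>0$. So the solution exists for all $s$, and $\rho\ge1$.

Put $R=\sqrt{s^2+\rho^2}$, so that $0<R'\le v$ for $s>0$, and consider
\[
\Phi=s^{n-2}W\,\frac{s+\rho\rho'}{v}=s^{n-2}W\,\frac{RR'}{v}\le s^{n-2}WR .
\]
From \eqref{ODE} we get $\Phi'=s^{n-2}Wv\,(n-W^{-2})$, and therefore
\begin{equation}\label{mono}
\frac{\Phi'}{\Phi}\ge(n-W^{-2})\frac{R'}{R}.
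\end{equation}
Let $s\ge1$, and let $\delta$ denote positive constants. Since $W^2\ge2$, \eqref{mono} gives $\Phi\ge\delta R^{n-1/2}$, and hence $W\ge\delta R^{1/2}$. Thus $\int^\infty W^{-2}\,dR/R<\infty$, and \eqref{mono} improves to $\Phi\ge\delta R^n$. As $W\le\sqrt2R$, this yields $s^{n-2}\ge\delta R^{n-2}$. Because $n\ge3$, we conclude that $\rho\le Cs$.
\end{proof}

\textbf{Remark.} This solution has the phase of the harmonic morphism $e^{i(x_n+ix_1)}$. Its gradient is unbounded, since $|\partial_nu|=\rho\to\infty$.

\section{Appendix}

\subsection{Proof of Lemma \ref{divide}}\label{App1}
Work in the ring of germs of complex-valued real analytic functions at a point. This ring is factorial. Since $u\bar P=\bar uP$, it suffices to show that $P$ and $\bar P$ are coprime. Then $P$ divides $u$, and the quotient is real.

Suppose an irreducible $q$ divides both. Then so does $\bar q$. If $q$ and $\bar q$ are not associates, $q\bar q$ divides $P$. If $q=e\bar q$ with $e$ a unit, then $|e|=1$ and $e^{-1/2}q$ is real. In either case $P=\gamma Q$, where $\gamma$ is real and vanishes at the point.

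Taking leading terms gives $P_0=\gamma_0Q_0$ with $\deg\gamma_0\ge1$. The harmonic polynomial $P_0$ is orthogonal on the unit sphere to polynomials of lower degree. So $\int\gamma_0|Q_0|^2=0$, and $\gamma_0$ changes sign. Hence $P_0$ vanishes on a piece of analytic hypersurface. There $\nabla P_0$ is a complex multiple of the real unit normal, and $\sum(\partial_iP_0)^2=0$ forces $\nabla P_0=0$. A harmonic function with zero Cauchy data vanishes identically, which is a contradiction. \qed

\subsection{Proof of Lemma \ref{barrier}}\label{App2}
By homogeneity and continuity it suffices to work at a point with $|x|=1$ and $P\ne0$. There $|U|=T$.

Write $\log P=h+i\varphi$ locally. This function is harmonic, and $\eta=\nabla h+i\nabla\varphi$ satisfies $\eta\cdot\eta=0$. Thus $\nabla h\perp\nabla\varphi$ and $|\nabla h|=|\nabla\varphi|$. Differentiating $\eta\cdot\eta=0$ along $\bar\eta$ gives
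\begin{equation}\label{null}
B(\nabla h,\nabla h)+B(\nabla\varphi,\nabla\varphi)=0\qquad\text{for }B=D^2h\text{ and }B=D^2\varphi .
\end{equation}
Homogeneity gives
\[
x\cdot\nabla h=d,\quad x\cdot\nabla\varphi=0,\quad D^2h\,x=-\nabla h,\quad D^2\varphi\,x=-\nabla\varphi .
\]
Put
\[
p=\nabla h-d\,x,\qquad q=|p|,\qquad y=\kappa x+p,\qquad\Lambda=1+T^2(d^2+q^2),\qquad\epsilon=T^2/\Lambda .
\]

We have $U=e^{f+i\varphi}$ with $f=\log|x|+F(h-d\log|x|)$, where
\[
F'=\frac1\kappa,\qquad F''=\frac{(\kappa^2-d^2)T^2}{\kappa^4(1+T^2)} .
\]
So $\nabla f=y/\kappa$, and this vector is orthogonal to $\nabla\varphi$. The identity $\kappa^2(1+T^2)=1+d^2T^2$ gives
\[
1+T^2|\nabla f|^2=\Lambda/\kappa^2,\qquad 1+T^2|\nabla\varphi|^2=\Lambda .
\]
Hence
\[
(g^{ij})=I-\epsilon\,(y\otimes y+\nabla\varphi\otimes\nabla\varphi).
\]
Now use \eqref{null}, the relation $y=\nabla h+(\kappa-d)x$, and $D^2\log|x|=I-2x\otimes x$. We obtain
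\begin{align*}
g^{ij}\varphi_{ij}&=0,&
g^{ij}f_i\varphi_j&=0,\\
g^{ij}h_{ij}&=\epsilon(\kappa-d)(d\kappa+d^2+2q^2),&
g^{ij}(f_if_j-\varphi_i\varphi_j)&=(\kappa^2-d^2)/\Lambda,\\
g^{ij}(\log|x|)_{ij}&=n-2-\epsilon(2q^2+d^2-\kappa^2),&
g^{ij}p_ip_j&=q^2\kappa^2(1+T^2)/\Lambda .
\end{align*}
Finally, $D^2f=(1-d/\kappa)D^2\log|x|+\kappa^{-1}D^2h+F''p\otimes p$. Therefore
\begin{align*}
\frac{g^{ij}U_{ij}}{U}&=g^{ij}f_{ij}+g^{ij}(f_if_j-\varphi_i\varphi_j)\\
&=(n-2)\frac{\kappa-d}{\kappa}+\frac{\kappa^2-d^2}{\Lambda}\Big(T^2+\frac{T^2q^2}{\kappa^2}+1\Big)\\
&=(n-2)\frac{\kappa-d}{\kappa}+\frac{\kappa^2-d^2}{\kappa^2},
\end{align*}
which is the stated formula. \qed

\subsection{Proof of Lemma \ref{Theta}}\label{App3}
Define $D$ by $\nu\wedge\mu=D\,\vol$. Write $a=s^2c^2A$, where
\[
A=d\arg w-k\,\frac{\im(\bar z\cdot dz)}{|z|^2}=\frac{\kappa\mu}{sc},\qquad dA=-2k\omega_0 .
\]
Then
\[
da=\big(2\kappa(c^2-s^2)D-2ks^2E\big)\vol .
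\]

Since $\Sigma$ is minimal, $\Delta_\Sigma w=-3w$, and so $\frac12\Delta_\Sigma s^2=|\nabla^\Sigma w|^2-3s^2$. The unit vector $K/\kappa$ contributes $k^2s^2/\kappa^2$ to $|\nabla^\Sigma w|^2$. On vectors orthogonal to $K$ we have $ds=c\,\nu$ and $s\,d\arg w=c\mu/\kappa$. Hence
\[
\tfrac12\Delta_\Sigma s^2=\frac{k^2s^2}{\kappa^2}+c^2|\nu|^2+\frac{c^2}{\kappa^2}|\mu|^2-3s^2 .
\]

By the definition of $\Theta$ we have $\kappa*d\Theta=a-\frac12\kappa*d(s^2)$. Apply $d$ to this and use $|V|^2=|\nu|^2+|\mu|^2-2D$. The result is
\begin{gather*}
\dv_S(\kappa\nabla\Theta)=-\kappa|V|^2+s^2\mathcal R,\\
\mathcal R=\kappa\,(3+|\nu|^2-4D)-\frac{k^2}{\kappa}(1-|\mu|^2)-2kE .
\end{gather*}

It remains to estimate $\mathcal R$. Since $\mu=*\nu-*V$, both $D$ and $|\mu|^2$ equal $|\nu|^2+O(|V|)$. Moreover
\[
E^2=\det(I-\nu\otimes\nu-\mu\otimes\mu)=1-|\nu|^2-|\mu|^2+D^2=(1-|\nu|^2)^2+O(|V|).
\]
As $E$ is bounded below by a positive constant, this gives $1-|\nu|^2=E+O(|V|)$. Therefore
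\[
\mathcal R=E\Big(3\kappa-2k-\frac{k^2}{\kappa}\Big)+O(|V|)=-E\,\frac{(k-\kappa)(3\kappa+k)}{\kappa}+O(|V|). \qed
\]

\end{document}
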